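\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{assertion}{Assertion}
\theoremstyle{definition}
\newtheorem{ddef}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Dicritical models and equidimensional regular images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the subsets of $\R^n$, $n\ge 2$, with non-empty interior that are images of regular maps $\R^n\to\R^n$. They are the semialgebraic sets $S$ that are connected by analytic paths and for which $\overline S\setminus S$ is covered by a family of rational curves with at most $n-2$ parameters. The same criterion holds when the target is any smooth projective variety of dimension $n$ that is rational over $\R$. The proof builds rational maps with prescribed dicritical components and no real polar hypersurfaces, and amalgamates them into a single map. As an application, every regulous map on $\R^n$ becomes regular after composition with a surjective regular self-map of $\R^n$. Hence regulous and regular maps on $\R^n$ have the same images, which answers a question of Fernando, Fichou, Quarez and Ueno.
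\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is organized around one question:

\medskip
\noindent{\it Which subsets of $\R^n$ are the image of a rational map $\R^n\to\R^n$ without real poles?}
\medskip

\noindent
Such maps are called \emph{regular}, and the question is the equidimensional case of a problem raised by Gamboa in 1990 \cite{Ga}. We answer it for $n\ge2$ and all sets with non-empty interior, that is, for all dominant maps. The image $S$ of a regular map on $\R^n$ is semialgebraic, and any two of its points are joined by an analytic path in $S$. Moreover, its \emph{exterior boundary} $\delta S=\overline S\setminus S$ is \emph{ruled}: it is covered by a family of rational curves with at most $n-2$ parameters. We prove that these conditions are also sufficient (Theorem \ref{teo-euclidean}), and that the target may be replaced by any smooth projective variety of dimension $n$ that is rational over $\R$ (Theorem \ref{teo-main}). In the plane, the last condition says that $\delta S$ lies in finitely many rational curves. In $\R^3$, it says that the algebraic surfaces bounding $S$ from outside are uniruled (Corollary \ref{cor-three}).

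The study of Gamboa's problem began with \cite{FG1,FG2}. Obstructions carried by the exterior boundary appear there and, for polynomial maps, in Jelonek's work on non-properness sets \cite{Je}, so the necessity of our conditions is not essentially new. Sufficiency was known for particular families, such as convex polyhedra and their interiors \cite{FGU}, complements of polyhedra \cite{FU1}, and certain compact sets \cite{FU2}. One-dimensional images were classified in \cite{Fe1}; see \cite{Fe3} for a recent account of the subject. The only general characterization we know in higher dimension concerns Nash maps. It is Fernando's solution of Shiota's conjecture \cite{Fe2}, extended in \cite{CF}, where connectedness by analytic paths is the sole condition. Theorem \ref{teo-euclidean} measures exactly what is lost, in equal dimensions, in passing from Nash maps to regular maps. The case of Theorem \ref{teo-main} in which $S$ is the whole real locus has a complex counterpart, due to Forstneri\v c \cite{Fo}.

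Our use of dicritical components comes from the construction of real meromorphic functions by Bretas and Mol \cite{BM}. They prescribe on a resolution the \emph{dicritical} components, those on which the function is not constant. They supply the missing zeroes and poles by pairs of non-real conjugate branches, and they amalgamate local models. Finally they remove the remaining \emph{escape points} by corrections that preserve what has already been achieved. We apply the first of these steps to maps, and borrow some terminology from the others. The link is that a regular map can approach a point it does not attain only along a divisor at infinity, so the hypersurfaces in $\delta S$ must be images of dicritical components. No theorem of \cite{BM} is used, because we need global statements, in every dimension, with prescribed values on the dicritical components.

Ruled sets are introduced in Section \ref{sec-ruled}, where the necessity of our conditions is proved. In Section \ref{sec-monomial} we pass to a resolution on which $S$ is locally a union of faces of orthants, and we construct a rational map with values in one orthant. Section \ref{sec-models} is the heart of the paper. Each facet of the orthant is treated by a fold if it belongs to $S$, and by a dicritical component if it does not. What is left uncovered accumulates on an escape set, whose dimension we lower step by step. The resulting maps are amalgamated in Section \ref{sec-amalgamation}, by an approximation of the kind familiar from the Nash--Tognoli theory \cite[Ch.~14]{BCR}. The characterizations follow in Section \ref{sec-images}.

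In Section \ref{sec-regulous} we turn to \emph{regulous} maps, the rational maps that extend continuously to all of $\R^n$ \cite{FHMM}. Fernando, Fichou, Quarez and Ueno asked \cite[Question 1.6]{FFQU}:

\medskip
\noindent{\it Is the image of a regulous map $\R^n\to\R^m$ always the image of a regular map $\R^n\to\R^m$?}
\medskip

\noindent
They proved this for $n=2$, and for general $n$ they obtained a dense subset of the image. Theorem \ref{teo-regulous} gives a positive answer for all $n$ and $m$, with no hypothesis on the image. Section \ref{sec-examples} contains examples. We do not treat the polynomial version of Gamboa's problem, nor do we characterize images whose Zariski closure is not rational.

\section{Ruled sets and exterior boundaries}\label{sec-ruled}

\subsection{Conventions}
We fix $n\ge2$. Varieties and morphisms are defined over $\R$. If $X$ is projective, we regard $X(\R)$ as a compact algebraic subset of some $\R^N$ \cite[3.4.4]{BCR}. Closures are Euclidean unless stated otherwise. A map is \emph{regular} on a set if it is the restriction of a rational map defined at every point of that set. A set is \emph{connected by analytic paths} if any two of its points are the ends of an analytic map from $[0,1]$ to the set.

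We use freely the dimension theory of semialgebraic sets, the existence of semialgebraic sections \cite{BCR}, and the following facts.
\begin{enumerate}[label=(F.\arabic*)]
\item\label{F1} (\L ojasiewicz, \cite[2.6.4]{BCR}.) Let $h$ be continuous and semialgebraic on a compact semialgebraic set, and let $g$ be continuous and semialgebraic on the part where $h\ne0$. Then $h^Kg$ tends to $0$ along $\{h=0\}$ for all large $K$.
\item\label{F2} (Sard.) Let $H$ be an algebraic set of dimension at most $k$ and $g$ a regular map on a Zariski open subset of $H$. Outside a semialgebraic set of dimension less than $k$, every value of $g$ is attained at a point where $H$ is nonsingular of dimension $k$ and $g$ has rank $k$.
\item\label{F3} (Poincar\'e--Miranda.) A continuous map from a box in $\R^n$ to $\R^n$ has a zero if, for each $j$, its $j$-th component has opposite signs on the two faces orthogonal to the $j$-th axis.
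\item\label{F4} (\cite[Theorem 1.5]{FFQU}.) If $\Sigma\subset\R^n$ is algebraic and $\dim\Sigma\le n-2$, then $\R^n\setminus\Sigma$ is the image of a polynomial map $\R^n\to\R^n$.
\end{enumerate}

\subsection{Ruled sets}
A \emph{rational curve} of degree at most $d$ in $\R^N$ is a pair $c=(A,B)$, with $A\in\R[t]^N$ and $B\in\R[t]\setminus\{0\}$ of degrees at most $d$. We write $c(t)=A(t)/B(t)$ when $B(t)\neq0$, and these points form the \emph{trace} of $c$. We identify $c$ with the vector of its coefficients.

\begin{ddef}\label{def-ruled}
A semialgebraic set $T\subset\R^N$ is \emph{ruled} if, for some $d$, there is a semialgebraic set $\Lambda$ of rational curves of degree at most $d$, with $\dim\Lambda\le n-2$, whose traces cover $T$.
\end{ddef}

The traces need not be contained in $T$. Sets of dimension at most $n-2$ are ruled, by constant curves. Finite unions and semialgebraic subsets of ruled sets are ruled.

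\begin{lem}\label{lem-ruled}
\begin{enumerate}[label=(\alph*)]
\item If $T$ is ruled and $g$ is regular on $T$, then $g(T)$ is ruled.
\item If $D$ is a projective variety of dimension $n-1$ birational to a product $Z\times\Pe^1$, then $D(\R)$ is ruled.
\item If $\tau:M\to X$ is a birational morphism of smooth projective varieties of dimension $n$ and $T\subset X(\R)$ is ruled, then $\tau^{-1}(T)\subset M(\R)$ is ruled.
\end{enumerate}
\end{lem}
\begin{proof}
(a) After splitting $T$ into finitely many parts, we may assume that $g$ has a denominator without zeroes on $T$. Substitute each curve $c$ into $g$ and clear denominators. The new coefficients are polynomials in those of $c$. If the new denominator is zero, the trace of $c$ misses $T$ and we discard $c$.

(b) Take $Z$ affine. Then $Z(\R)\times\R$ is ruled, and a dense open subset of $D$ is isomorphic to an open subset of $Z\times\A^1$. Apply (a); the remaining real points form a set of dimension at most $n-2$.

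(c) Part (a) applies on the open set where $\tau$ is an isomorphism. The components of dimension $n-1$ of its complement are contracted by $\tau$. By Abhyankar's theorem, a divisor contracted by a birational morphism to a smooth variety is birational, over the ground field, to some $Z\times\Pe^1$ \cite[VI.1.2]{Ko1}. So (b) applies to them.
\end{proof}

By (a), the notion does not depend on the affine embedding of $X(\R)$.

\begin{prop}\label{prop-necessary}
Let $X$ be projective and $f:\R^n\to X(\R)$ regular. Then $S=f(\R^n)$ is semialgebraic and connected by analytic paths, and $\delta S$ is ruled.
\end{prop}
\begin{proof}
The set $S$ is semialgebraic by the Tarski--Seidenberg theorem, and images of segments provide the paths. By \cite{Hi}, there is a birational morphism $\pi:M\to\Pe^n$, with $M$ smooth and projective, which is an isomorphism near $\R^n$ and makes $\hat f=f\circ\pi$ a morphism. Since $M(\R)$ is compact, $\delta S\subset\hat f(\pi^{-1}(H_\infty(\R)))$, where $H_\infty$ is the hyperplane at infinity. This set is ruled by Lemma \ref{lem-ruled}.
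\end{proof}

\subsection{Parametrization of algebraic sets}
The next lemma allows us to place non-rational parameter spaces inside the source.

\begin{lem}\label{lem-param}
Let $C\subset\R^N$ be an algebraic set of dimension at most $k$. There are an algebraic set $H\subset\R^{k+1}$ of dimension at most $k$ and a polynomial map $\theta:\R^{k+1}\to\R^N$ with $\theta(H)=C$.
\end{lem}
\begin{proof}
We use induction on $k$, and may assume $\dim C=k$. For $k=0$, use interpolation. For $k\ge1$, Noether normalization makes the coordinate ring $R$ of $C$ finite over a polynomial subring $\R[x]=\R[x_1,\dots,x_k]$. The reduced finite algebra $R\otimes\R(x)$ has a primitive element. Hence there are a non-zero $\Delta\in\R[x]$ and a polynomial $\Phi\in\R[x][y]$, monic of degree $r\geq 1$ in $y$, such that
\[R[1/\Delta]\simeq\R[x,1/\Delta][y]/(\Phi).\]
We may assume that $x_1$ divides $\Delta$. The polynomial $\tilde\Phi(x,z)=\Delta^r\Phi(x,z-1/\Delta)$ is congruent to $(-1)^r$ modulo $\Delta$. So $\Delta$ is invertible modulo $\tilde\Phi$, and $\R[x,z]/(\tilde\Phi)\simeq R[1/\Delta]$. This gives a polynomial map $\theta_1$ sending $H_1=\{\tilde\Phi=0\}$ onto $C\cap\{\Delta\ne0\}$.

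The set $C\cap\{\Delta=0\}$ has dimension less than $k$. By induction it equals $\theta_2(H_2)$, where $H_2$ is an algebraic subset of the hyperplane $\{x_1=0\}$ and $\theta_2$ is independent of $x_1$. On that hyperplane $\tilde\Phi^2=1$. Take $H=H_1\cup H_2$ and $\theta=\theta_1+\tilde\Phi^2(\theta_2-\theta_1)$.
\end{proof}

\section{Monomial pairs and rational coordinates}\label{sec-monomial}

\subsection{Monomial pairs}
A \emph{face} of a cube centred at $0\in\R^n$ will mean a non-empty subset defined by fixing the sign ($+$, $-$ or $0$) of each coordinate. The open faces are the \emph{orthants}.

\begin{ddef}\label{def-monomial}
A \emph{monomial pair} $(M,S)$ consists of a morphism $\pi:M\to\Pe^n$, a non-constant form $P$ on $\Pe^n$ and a semialgebraic set $S\subset M(\R)$ such that, with $E=\pi^{-1}\{P=0\}$:
\begin{enumerate}[label=(M.\arabic*)]
\item\label{M1} $\pi$ is a composition of blow-ups with smooth centres lying over $\{P=0\}$;
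\item\label{M2} at each $q\in M(\R)$ there is a regular system of parameters $u=(u_1,\dots,u_n)$ identifying a neighbourhood of $q$ with a cube, in which $S$ is a union of faces, each lying in the closure of an orthant contained in $S$;
\item\label{M3} $S\setminus E$ is a non-empty union of connected components of $M(\R)\setminus E$, and any two of its points are joined by an analytic path in $S$;
\item\label{M4} $\delta S$ is ruled.
\end{enumerate}
\end{ddef}

\begin{prop}\label{prop-monomial}
Let $X$ be a smooth projective variety of dimension $n$, rational over $\R$. Let $S_0\subset X(\R)$ be semialgebraic, with non-empty interior, connected by analytic paths, and with $\delta S_0$ ruled. Then there are a monomial pair $(M,S)$ and a morphism $\tau:M\to X$ with $\tau(S)=S_0$.
\end{prop}
\begin{proof}
The set $S_0$ is described by the signs of finitely many non-zero rational functions $g_i$, regular on $X(\R)$. Fix a birational map $\beta:\Pe^n\dashrightarrow X$. Choose $P$ so that, on the variety $\{P\neq0\}$, the map $\beta$ is an open immersion and each $g_i\circ\beta$ is a unit. By \cite{Hi}, there is $\pi$ as in \ref{M1} such that $\tau=\beta\circ\pi$ is a morphism and $E$ has simple normal crossings. Put
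\[S=\tau^{-1}(S_0)\cap\overline{\tau^{-1}(S_0)\setminus E}\subset M(\R).\]
The divisor of $g_i\circ\tau$ is supported on $E$. So at each real point this function is a unit times a monomial in parameters adapted to $E$. This gives \ref{M2} and the first part of \ref{M3}.

An analytic path in $S_0$ starting in $\tau(S\setminus E)$ leaves this set at finitely many times only. As $M$ is projective, the path lifts to an analytic path in $M(\R)$, and the lift lies in $S$. This proves the rest of \ref{M3}, and also $\tau(S)=S_0$. Finally, $\delta S\subset\tau^{-1}(\delta S_0)$, so \ref{M4} follows from Lemma \ref{lem-ruled}(c).
\end{proof}

From now until the end of Section \ref{sec-amalgamation}, we fix a monomial pair $(M,S)$.

\subsection{Rational coordinates}
\emph{Rational coordinates} at $q\in M(\R)$ are given by an isomorphism from a Zariski neighbourhood of $q$ onto an open subset of $\A^n$, sending $q$ to $0$. The following fact goes back to Gromov \cite{Gr}; see also \cite{BHSV,BB}. We recall the proof to show that it works over $\R$.

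\begin{lem}\label{lem-plain}
There are rational coordinates at every $q\in M(\R)$.
\end{lem}
\begin{proof}
By induction, it suffices to consider the blow-up of an open subset of $\A^n$ along a smooth subvariety $C$ of dimension $k\le n-2$, and a real point $q$ over $0\in C$. The point $q$ is given by a vector $\nu\notin T_0C$.

Take a generic linear projection, written $x\mapsto x'=(x_1,\dots,x_{k+1})$. It is finite on the Zariski closure of $C$ and injective on $T_0C+\R\nu$. Its kernel meets the complex points of that closure only at $0$, since the cone over them with vertex $0$ has dimension at most $k+1$. By Nakayama's lemma, the local ring of $C$ at $0$ is a quotient of that of $\A^{k+1}$. So near $0$ the ideal of $C$ is generated by functions $g(x')$ and $x_j-r_j(x')$, $j>k+1$, where $g$ and the $r_j$ are rational and regular at $0$, and $dg(\nu)\ne0$. Up to a translation, $x'$ and the quotients $(x_j-r_j(x'))/g(x')$ are rational coordinates at $q$.
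\end{proof}

\subsection{A rational map into an orthant}\label{subsec-basic}
Fix $q\in M(\R)$ and an orthant $O\subset S$ of the cube in \ref{M2}. After changing signs, $O$ is the positive orthant. Choose rational coordinates $y$ at $q$ with $Du(0)=I$. We describe subsets of the cube by their $u$-coordinates. The inverse of $y\mapsto u(y)$ is not rational in general, and we replace it by Newton's map
\[\NN(w,y)=y-Du(y)^{-1}\bigl(u(y)-w\bigr).\]
It is regular near $(0,0)$, where Taylor's formula gives
\begin{equation}\label{eq-newton}
|u(\NN(w,y))-w|\le C\,|u(y)-w|^2 .
\end{equation}
Let $a>0$ be small and $\one=(1,\dots,1)$. For $w\in[0,a]^n$, $y\in[-2a,2a]^n$ and $s\in[0,a]$, put
\[e=|u(y)-w|^2+s,\qquad F(w,y,s)=\NN\bigl(w+e\one,\ \NN(w+e\one,y)\bigr).\]
We view $F$ as a regular map to $M(\R)$, written in the coordinates $y$, and set $W=u\circ F$. Since $|u(y)-w-e\one|\le2\sqrt e$, two applications of \eqref{eq-newton} give $W=w+e\one+O(e^2)$. So, for $a$ small enough,
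\begin{equation}\label{eq-basic}
w_j+e/2\le W_j\le w_j+3e/2\qquad(j=1,\dots,n).
\end{equation}
In particular, $W=w$ when $e=0$, and $F$ takes values in $O\subset S$ when $e>0$. Decreasing $a$, we also ensure that $\NN(w,y)\in[-2a,2a]^n$ for all these $w$ and $y$, and that $u^{-1}([0,a]^n)\subset[-3a/2,3a/2]^n$.

To free the variables from these inequalities, we use the function $\kappa(\xi)=|\xi|^2/(1+|\xi|^2)$ on $\R$ or $\R^2$, whose image is $[0,1)$. For $z=(\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n)\in(\R^2)^{2n}$, put
\[w_j(z)=a\kappa(\xi_j),\qquad y_j(z)=4a\kappa(\eta_j)-2a .\]
The set
\[V_i=\{z:\ u(y(z))=w(z),\ \xi_i=0\}\]
is algebraic, and $w$ maps it onto $[0,a)^n\cap\{w_i=0\}$.

\section{Dicritical models and escape sets}\label{sec-models}

We keep the notation of Section \ref{subsec-basic}. A \emph{piece} is a subset of $S$ that is the image of a regular map $\R^n\to M(\R)$. It is \emph{full} if it has non-empty interior. By \ref{F4}, the image of a regular map $\R^n\setminus\Sigma\to S$ is a piece whenever $\Sigma$ is algebraic of dimension at most $n-2$. This section is devoted to the following result.

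\begin{prop}\label{prop-local}
The set $S\cap[0,a/2)^n$ is covered by finitely many full pieces.
\end{prop}

Write $Q=(0,a/2)^n$. The \emph{escape set} of a semialgebraic set $A\subset Q$ is $\overline A\cap\{w_1\cdots w_n=0\}$. We shall remove pieces from $Q$ until the escape set of the remainder is empty.

\subsection{Models along a facet}

\begin{lem}\label{lem-collar}
Let $W$ be a continuous map from a neighbourhood of $x_0\in\R^n$ to $\R^n$, and $H$ a smooth hypersurface through $x_0$. Suppose that $W$ maps $H$ diffeomorphically onto an open subset of $\{w_i=0\}$, and that $W_i>0$ off $H$. Then every $w$ near $W(x_0)$ with $w_i>0$ is the image of a point off $H$.
\end{lem}
\begin{proof}
Say $i=n$. Choose coordinates $(b,t)$ with $H=\{t=0\}$, $W(b,0)=(b,0)$ and $x_0=(b^0,0)$. Consider a small box $|b_j-b^0_j|\le\epsilon$, $0\le t\le t_0$, with $t_0$ so small that $|W_j(b,t)-b_j|<\epsilon/2$ on it for $j<n$. Suppose that $|w_j-b_j^0|<\epsilon/2$ for $j<n$ and $0<w_n<\min_bW_n(b,t_0)$. Then \ref{F3} gives a zero of $W-w$, which is off $H$ because $w_n>0$.
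\end{proof}

\begin{lem}\label{lem-facet}
Let $D=\{w_i=0,\ 0<w_j<a/2\text{ for }j\ne i\}$. There is a piece that contains all points of $Q$ near $w^0$, for every $w^0\in D$ outside a semialgebraic set of dimension at most $n-2$.
\end{lem}
\begin{proof}
By \ref{M2}, the face containing $D$ is either contained in $S$ or disjoint from it.

\smallskip
\noindent\underline{Case 1}: the face is contained in $S$.
Take a semialgebraic section of $w:V_i\to\R^n$ over $D$. Its Zariski closure lies in $V_i$ and has dimension $n-1$. Lemma \ref{lem-param} gives a polynomial map $\theta:\R^n\to\R^{4n}$ and an algebraic set $H$, of dimension $n-1$, with $\theta(H)\subset V_i$ and $w(\theta(H))\supset D$. Discard the irreducible components of $H$ on which $\prod_{j\ne i}w_j\circ\theta$ vanishes identically. This product then vanishes on an algebraic subset $\Sigma\subset H$ of dimension at most $n-2$. Let $h$ be a polynomial with zero set $H$, and set
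\[f(x)=F\bigl(w(\theta(x)),\,y(\theta(x)),\,a\kappa(h(x))\bigr).\]
Off $H$ we have $e>0$, so $f(x)\in O$. On $H$ we have $e=0$ and $u\circ f=w\circ\theta$, so $f(H\setminus\Sigma)$ lies in the face. Hence $f(\R^n\setminus\Sigma)$ is a piece. By \ref{F2} and Lemma \ref{lem-collar}, it has the required property.

\smallskip
\noindent\underline{Case 2}: the face is disjoint from $S$.
Now $D\subset\delta S$, so $u^{-1}(D)$ is ruled in the coordinates $y$. We first lift the ruling to $V_i$.

\begin{assertion}
There is a semialgebraic set $\Lambda$ of rational curves, with $\dim\Lambda\le n-2$, whose traces lie in $V_i$ and whose images under $w$ cover $D$ outside a set of dimension at most $n-2$.
\end{assertion}
\begin{proof}
For each curve $c$ of a family ruling $u^{-1}(D)$, consider the set of $t$ with $c(t)\in u^{-1}(D)$. It has finitely many non-interior points. As $c$ varies, these account for a subset of $D$ of dimension at most $n-2$, which we ignore.

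Let $J$ be a maximal open interval of this set. Choose a rational function $\varphi(\tau)$ of degree at most two with $J\subset\varphi(\R)\subset\overline J$. The coordinates of $y=c\circ\varphi$ and $w=u\circ c\circ\varphi$ are rational functions of $\tau$, and $w_i=0$. They have the form $y_j=4a\rho-2a$ or $w_j=a\rho$, with $0\le\rho\le7/8$ on $\R$. For each such $\rho$, write $\rho/(1-\rho)=A/B$ with $A\ge0$ and $B>0$ on $\R$. Then $AB=g_1^2+g_2^2$ for some $g_1,g_2\in\R[\tau]$, and $\rho=\kappa(g_1/B,g_2/B)$.

We obtain a rational curve with trace in $V_i$ whose image under $w$ contains $u(c(J))$. Its degree is bounded independently of $(c,J)$. The pairs $(c,J)$ form a semialgebraic set of dimension at most $n-2$, and a semialgebraic choice of one curve for each pair gives $\Lambda$.
\end{proof}

Apply Lemma \ref{lem-param} to the Zariski closure of $\Lambda$. We get an algebraic set $H\subset\R^{n-1}$, of dimension at most $n-2$, and pairs $(A_x,B_x)$ that depend polynomially on $x\in\R^{n-1}$ and run through this closure as $x$ runs through $H$. Put $z(x,\tau)=A_x(\tau)/B_x(\tau)$. The inclusion of a trace in $V_i$ is expressed by polynomial identities in the coefficients. Hence $z(x,\tau)\in V_i$ whenever $x\in H$ and $B_x(\tau)\neq0$.

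Let $h$ be a polynomial with zero set $H$. On $\R^{n-1}\times\R$, consider the rational map
\begin{equation}\label{eq-dicritical}
f(x,t)=F\bigl(w(z),\,y(z),\,a\kappa(h(x),t)\bigr),\qquad z=z\bigl(x,t/h(x)\bigr).
\end{equation}
The components of $w(z)$ and $y(z)$ are bounded rational functions. If such a function is written in lowest terms, its numerator vanishes at the real zeroes of its denominator, so these zeroes form a set of dimension at most $n-2$. Let $\Sigma$ be the union of these sets and of $\{h=t=0\}$. Off $\Sigma$, the map $f$ is regular and $e>0$. So $f(\R^n\setminus\Sigma)$ is a piece.

Now substitute $t=\tau h(x)$. Wherever $B_x(\tau)\neq0$, the map $u\circ f$ extends continuously in the variables $(x,\tau)$. On $H\times\R$ it equals $w(z(x,\tau))$, and off $H\times\R$ its $i$-th component is positive. Thus $H\times\R$ is a dicritical divisor whose image covers $D$, up to a set of dimension at most $n-2$. We conclude by \ref{F2} and Lemma \ref{lem-collar}, noting that points with $h(x)\ne0$ and $B_x(\tau)\ne0$ correspond to points outside $\Sigma$.
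\end{proof}

\subsection{Reduction of the escape set}

\begin{lem}\label{lem-escape}
Let $A\subset Q$ be semialgebraic, with escape set of dimension $k$, where $0\le k\le n-2$. There is a piece $T$ such that the escape set of $A\setminus T$ has dimension less than $k$.
\end{lem}
\begin{proof}
For $v\in\R^n$ put $w(v)=(a\kappa(v_1),\dots,a\kappa(v_n))$. This is a homeomorphism from $[0,1]^n$ onto $\overline Q$. Let $A'$ and $C'$ be the subsets of $[0,1]^n$ corresponding to $A$ and to its escape set. By \ref{F1}, there are $c>0$ and $K\ge1$ with
\begin{equation}\label{eq-loj}
\min_j v_j\ge c\,\dist(v,C')^K\qquad(v\in A').
\end{equation}

For each $v\in C'$ choose, semialgebraically, a point $\eta\in(\R^2)^n$ with $u(y(\eta))=w(v)$. Apply Lemma \ref{lem-param} to the Zariski closure of the set of these pairs $(v,\eta)$, and include $\R^{k+1}$ in $\R^n$. We get an algebraic set $H\subset\R^n$ of dimension $k$ and a polynomial map $(\theta_v,\theta_\eta)$ on $\R^n$ such that
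\[C'\subset\theta_v(H)\subset\{v_1\cdots v_n=0\},\qquad u(y(\theta_\eta))=w(\theta_v)\ \text{ on }H.\]

Let $\mathbf h=(h_1,\dots,h_r)$ generate the ideal of $H$, and put $v(x)=\theta_v(x)+B\mathbf h(x)$ for a constant matrix $B$. At a nonsingular point of $H$ of dimension $k$ where $\theta_v|_H$ has rank $k$, the matrix $Dv$ is invertible for generic $B$. Choose $B$ so that this holds at one such point on each component of $H$ that has one.

Let $Y$ be the Zariski closure of $\theta_v(H)$. By \ref{F2}, each $v^0\in C'$ outside a set of dimension less than $k$ has the form $v(x^0)$, where $x^0\in H$, the map $v$ is a local diffeomorphism at $x^0$, and $H$ and $Y$ are nonsingular of dimension $k$ at $x^0$ and $v^0$. Then $v$ identifies the germs $(H,x^0)$ and $(Y,v^0)$. Since $C'\subset Y$, we have
\[\dist(x,H)=O\bigl(\dist(v(x),C')\bigr)\quad\text{near }x^0.\]

Fix an integer $L>K$. Put $y^{(0)}=y(\theta_\eta(x))$ and $y^{(l+1)}=\NN(w(v(x)),y^{(l)})$, and define
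\[f(x)=F\bigl(w(v(x)),\,y^{(L)},\,a\kappa(|\mathbf h(x)|^{2L})\bigr).\]
This map is regular on $\R^n$, and $e>0$ off $H$. So $T=f(\R^n\setminus H)$ is a piece. Use $v$ as a coordinate near $x^0$. By \eqref{eq-newton} and \eqref{eq-basic},
\begin{equation}\label{eq-contact}
u\circ f=w(v)+O\bigl(\dist(v,C')^{2L}\bigr).
\end{equation}

Let $v^*\in A'$ be close to $v^0$. Put $\mu=\min_jv_j^*$ and $d=\dist(v^*,C')$, so that $cd^K\le\mu\le d$. On the cube with centre $v^*$ and side $\mu$, the error in \eqref{eq-contact} is $O(d^{2L})$. On the two faces orthogonal to the $j$-th axis, $w_j(v)-w_j(v^*)$ has opposite signs and absolute value at least $c'\mu^2\ge c'c^2d^{2K}$, with $c'>0$ fixed. For small $d$, \ref{F3} gives a point of the cube where $u\circ f=w(v^*)$. All its coordinates $v_j$ are positive, so it is not on $H$. Thus $T$ contains all points of $A$ near $w(v^0)$, which proves the lemma.
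\end{proof}

\subsection{Sets of smaller dimension}

\begin{lem}\label{lem-thin}
A semialgebraic set $T\subset S\cap[0,a/2)^n$ of dimension less than $n$ is covered by finitely many full pieces.
\end{lem}
\begin{proof}
We may assume that $T$ lies in one face, given by $w_i=0$ for $i\in I$ and $w_j>0$ for $j\notin I$, and that this face is contained in $S$. In the coordinates $y$, consider $F(w,y,s)+eb$, where
\[w_i=0\ (i\in I),\quad w_j\in(0,a)\ (j\notin I),\quad y\in[-2a,2a)^n,\quad s\in[0,a),\quad b\in[-\epsilon,\epsilon]^n.\]
For small $\epsilon$, by \eqref{eq-basic}, this point lies in the face when $e=0$ and in $O$ when $e>0$. Each of these intervals is a regular image of $\R^2$; for the open ones, use $1/(1+x_1^2+(x_1x_2-1)^2)$. We obtain a regular map $G:\R^N\to S$ whose image contains $T$. Thanks to the variable $b$, it is a submersion at some point.

Apply Lemma \ref{lem-param} to the Zariski closure of a semialgebraic section of $G$ over $T$. This gives a polynomial map $\theta:\R^n\to\R^N$ and a proper algebraic subset $H=\{h=0\}$ with $T\subset G(\theta(H))$. By adding to $\theta$ the product of $h$ and an affine map, we can prescribe its $1$-jet at a point off $H$. We do this so that $G\circ\theta$ is a submersion there. Then $G(\theta(\R^n))$ is a full piece containing $T$.
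\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-local}]
Remove from $Q$ the pieces given by Lemma \ref{lem-facet} for $i=1,\dots,n$. The escape set of the remainder has dimension at most $n-2$. After finitely many applications of Lemma \ref{lem-escape}, it is empty. The closure of the remainder is then a compact subset of $O$, so it is covered by finitely many closed balls, in the coordinates $y$, contained in $O$. These are pieces, because $x\mapsto 2x/(1+|x|^2)$ maps $\R^n$ onto the closed unit ball.

It remains to cover by full pieces the points of $S\cap[0,a/2)^n$ outside $Q$, and the intersections with $Q$ of those pieces above that are not full. These sets have dimension less than $n$, so Lemma \ref{lem-thin} applies.
\end{proof}

\section{Amalgamation of local models}\label{sec-amalgamation}

We amalgamate maps in the homogeneous coordinates of $\Pe^n$, so we need to know when the result lifts to $M$. By \ref{M1}, $M$ is the blow-up of an ideal whose zeroes lie in $\{P=0\}$. Thus $M$ is the closure in $\Pe^n\times\Pe^{r-1}$ of the graph of a rational map $[G_1:\dots:G_r]$, where the $G_i$ are forms of the same degree, and $P^\nu\in(G_1,\dots,G_r)$ for some $\nu\ge1$.

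Let $\varphi$ be a germ at $x$, regular or analytic, with values in $\R^{n+1}\setminus\{0\}$ and with $P(\varphi)\not\equiv0$. It is \emph{liftable} if $[\varphi]=\pi\circ\varphi^\sharp$ for a germ $\varphi^\sharp$ of the same kind with values in $M(\R)$. This is automatic if $P(\varphi(x))\neq0$, and for germs of one variable.

\begin{lem}\label{lem-lift}
Suppose that $\varphi$ is liftable, that $P(\varphi(x))=0$, and that $\psi-\varphi$ is divisible by $P(\varphi)^{\nu+1}$. Then $\psi$ is liftable and $\psi^\sharp(x)=\varphi^\sharp(x)$.
\end{lem}
\begin{proof}
Liftability means that $G_i(\varphi)=g\,b_i$ for some germs $g,b_1,\dots,b_r$ with $b(x)\ne0$, and then $\varphi^\sharp=([\varphi],[b])$. Since $g$ divides $P(\varphi)^\nu$, we have $G_i(\psi)=g\,(b_i+P(\varphi)b_i')$ for some germs $b'_i$. Also, $P(\psi)$ is a unit times $P(\varphi)$. The lemma follows.
\end{proof}

\begin{prop}\label{prop-amalgamation}
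Any finite union of full pieces is contained in a single piece.
\end{prop}
\begin{proof}
Let $f_j:\R^n\to S$ be regular maps defining the pieces. Write $\pi\circ f_j=[p_j]$, where $p_j:\R^n\to\R^{n+1}$ is polynomial with coprime components, and therefore has no real zeroes. As the piece is full, the polynomial
\[R_j=\bigl(P(p_j)\cdot\det(p_j,\partial_1p_j,\dots,\partial_np_j)\bigr)^2\]
is not zero. Choose two disjoint closed balls on which $R_j>0$, and replace $f_j$ by its two compositions with similarities taking the unit ball onto them. In this way we may assume that $R_j>0$ on the closed unit ball, and that it suffices to cover the sets $f_j(\{|x|\ge1\})$.

\smallskip
\noindent\underline{Step 1}: a continuous model.
The points $f_j(0)$ lie in $S\setminus E$. By \ref{M3}, there is a continuous path $\gamma:[0,1]\to S$ that is constant near $0$ and near $1$ and equals $f_j(0)$ on an open interval $I_j$, the $I_j$ being disjoint. It meets $E$ at finitely many times $t_i\in(0,1)$, near which it is analytic. Lift $\pi\circ\gamma$ to a path $\Gamma$ in the unit sphere of $\R^{n+1}$, and multiply $p_j$ by a constant so that $\Gamma=p_j(0)$ on $I_j$.

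Let $\Gamma_i$ be a Taylor polynomial of $\Gamma$ at $t_i$ of high order. By Lemma \ref{lem-lift}, $\Gamma_i^\sharp(t_i)=\gamma(t_i)$. For $t\ne t_i$ near $t_i$, the segment from $\Gamma(t)$ to $\Gamma_i(t)$ avoids $\{P=0\}$. So we may modify $\Gamma$ and $\gamma$, keeping $\gamma$ in $S$, so that $\Gamma=\Gamma_i$ near $t_i$.

Put $\lambda(x)=|x|^2/(1+|x|^2)$. Choose closed balls with centres $c_j$ and radius $3\rho$ inside $\lambda^{-1}(I_j)$, and let $\iota_j(x)=\rho(x-c_j)/|x-c_j|^2$. Define $g=\Gamma\circ\lambda$ outside these balls and $g=p_j(\chi_j\iota_j)$ inside the $j$-th one. Here $\chi_j$ is a continuous function with values in $[0,1]$, equal to $1$ for $|x-c_j|\le2\rho$ and to $0$ on the boundary sphere. The map $g$ is continuous on $U=\R^n\setminus\{c_j\}_j$ and constant near infinity.

Let $\mathcal R$ be the algebra of regular functions on $\R^n$ that have a finite limit at infinity. Consider the following pairs $(\varphi_\alpha,h_\alpha)$, one for each $j$ and one for each $i$:
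\[\bigl(p_j\circ\iota_j,\ (R_j\circ\iota_j)\,\lambda(x-c_j)^{\deg R_j+1}\bigr),\qquad\bigl(\Gamma_i\circ\lambda,\ (\lambda-t_i)^{2o_i}\bigr),\]
where $o_i$ is the order of $P(\Gamma_i)$ at $t_i$. Each $h_\alpha$ is a non-negative element of $\mathcal R$ with positive limit at infinity. The zero sets $Z_\alpha$ of the $h_\alpha$ are compact and pairwise disjoint, and their union $Z$ contains the centres $c_j$. Near $Z_\alpha$ we have $g=\varphi_\alpha$. At each point of $Z_\alpha\cap U$, the germ $\varphi_\alpha$ is liftable, $\varphi_\alpha^\sharp$ takes values in $S$, and $P(\varphi_\alpha)$ divides $h_\alpha$. Off $Z$ we have $P(g)\ne0$ and $\pi^{-1}[g]\in S$.

\smallskip
\noindent\underline{Step 2}: approximation.
Put $h=\prod h_\alpha$, and let $L>\nu$ and $\epsilon>0$ be given. For $K>L$, set
\[\omega_\alpha=\frac{h_\alpha^{-K}}{\sum_\beta h_\beta^{-K}}\in\mathcal R,\qquad\psi_0=\sum_\alpha\omega_\alpha\varphi_\alpha .\]
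Near $Z_\alpha$ we have $\psi_0-g=\sum_{\beta\ne\alpha}\omega_\beta(\varphi_\beta-\varphi_\alpha)$, and each of these $\omega_\beta$ is divisible by $h_\alpha^K$. By \ref{F1}, for large $K$ the quotient $(g-\psi_0)/h^L$ extends continuously to $\R^n\cup\{\infty\}$. By the Stone--Weierstrass theorem, it is within $\epsilon$ of some $\psi_1\in\mathcal R^{n+1}$. The map $\psi=\psi_0+h^L\psi_1$ is regular on $U$ and satisfies
\begin{equation}\label{eq-approx}
|\psi-g|\le\epsilon h^L .
\end{equation}
Moreover, $\psi-\varphi_\alpha$ is divisible by $h_\alpha^L$ at each point of $Z_\alpha\cap U$. We now show that $\psi$ does what we need when $L$ is large and $\epsilon$ is small.

\smallskip
\noindent\underline{Step 3}: the values lie in $S$.
By \ref{F1} near $Z$, and by compactness elsewhere, $\dist(g,\{P=0\})$ is bounded below off $Z$ by a constant times a power of $h$. So we may assume that, for $x\notin Z$, the segment from $g(x)$ to $\psi(x)$ avoids $\{P=0\}$. By \ref{M3}, $\psi^\sharp(x)\in S$. At a point $x\in Z_\alpha\cap U$, the germ $\psi$ is liftable and $\psi^\sharp(x)=\varphi_\alpha^\sharp(x)\in S$. This is clear if $P(\varphi_\alpha(x))\neq0$, and follows from Lemma \ref{lem-lift} otherwise. Hence $\psi^\sharp:U\to S$ is regular, and $\psi^\sharp(U)$ is a piece by \ref{F4}.

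\smallskip
\noindent\underline{Step 4}: the given pieces are covered.
Fix $j$ and the corresponding index $\alpha$. We must show that $\psi^\sharp$ attains $\varphi^\sharp_\alpha(x)=f_j(\iota_j(x))$ whenever $0<|x-c_j|\le\rho$. For $x\in Z$ this was just seen, so let $x\notin Z$.

Consider $\Phi(x',\mu)=\mu\varphi_\alpha(x')$ and $\Psi(x',\mu)=\mu\psi(x')$ on the set given by $|x'-c_j|\le2\rho$, $x'\notin Z$ and $1/2\le\mu\le2$. There $\Phi$ is a local diffeomorphism, by the choice of $R_j$. By \ref{F1}, $\|D\Phi^{-1}\|$ and $\|D^2\Phi\|$ are $O(h^{-K_0})$ for some $K_0\ge1$. Since $h$ is Lipschitz on bounded sets, there is a constant $C$, independent of $x$ and $\psi$, with the following property. For $\Theta=Ch(x)^{-K_0}$, the closed ball $\mathcal B$ with centre $(x,1)$ and radius $\Theta^{-2}$ lies in this set, and on $\mathcal B$ we have $h\le2h(x)$ and both norms are at most $\Theta$.

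If $L\ge3K_0$ and $\epsilon$ is small, independently of $x$, then \eqref{eq-approx} gives $|\Psi-\Phi|\le\Theta^{-3}/2$ on $\mathcal B$. The map
\[\zeta\mapsto\zeta-D\Phi(x,1)^{-1}\bigl(\Psi(\zeta)-\Phi(x,1)\bigr)\]
then sends $\mathcal B$ into itself, since its values are within $\Theta(\Theta\cdot\Theta^{-4}/2+\Theta^{-3}/2)=\Theta^{-2}$ of the centre. Brouwer's theorem gives $(x',\mu)$ with $\mu\psi(x')=\varphi_\alpha(x)$. As $P(\varphi_\alpha(x))\ne0$, we get $\psi^\sharp(x')=\varphi_\alpha^\sharp(x)$.
\end{proof}

\section{Images of regular maps}\label{sec-images}

\begin{maintheorem}\label{teo-main}
Let $X$ be a smooth projective variety of dimension $n\ge2$, rational over $\R$, and let $S\subset X(\R)$ have non-empty interior. Then $S$ is the image of a regular map $\R^n\to X(\R)$ if and only if $S$ is semialgebraic and connected by analytic paths, and $\overline S\setminus S$ is ruled.
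\end{maintheorem}
\begin{proof}
Necessity is Proposition \ref{prop-necessary}. For sufficiency, Proposition \ref{prop-monomial} reduces us to a monomial pair $(M,S)$. Let $q\in M(\R)$, and apply Proposition \ref{prop-local} to each orthant at $q$ contained in $S$. By \ref{M2}, the part of $S$ in some neighbourhood of $q$ is covered by finitely many full pieces. Since $M(\R)$ is compact, $S$ is a finite union of full pieces. By Proposition \ref{prop-amalgamation}, $S$ is itself a piece.
\end{proof}

\begin{maintheorem}\label{teo-euclidean}
Let $n\ge2$ and let $S\subset\R^n$ have non-empty interior. Then $S$ is the image of a regular map $\R^n\to\R^n$ if and only if $S$ is semialgebraic and connected by analytic paths, and its exterior boundary in $\R^n$ is ruled. In particular, every closed semialgebraic subset of $\R^n$ with non-empty interior that is connected by analytic paths is such an image.
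\end{maintheorem}
\begin{proof}
Apply Theorem \ref{teo-main} with $X=\Pe^n$. The exterior boundaries in $\Pe^n(\R)$ and in $\R^n$ differ by a subset of the hyperplane at infinity, which is ruled.
\end{proof}

For $n=2$, a set is ruled when it lies in finitely many traces of rational curves. For $n=3$, the condition is also of a purely algebraic nature.

\begin{cor}\label{cor-three}
Let $S\subset\R^3$ be semialgebraic, with non-empty interior and connected by analytic paths. Then $S$ is the image of a regular map $\R^3\to\R^3$ if and only if every two-dimensional irreducible component of the Zariski closure of $\delta S$ is uniruled over $\C$.
\end{cor}
\begin{proof}
If $\delta S$ is ruled, each such component is dominated by $Z\times\A^1$, for some irreducible curve $Z$ in the Zariski closure of the ruling family. So it is uniruled.

Conversely, let $Y$ be a smooth projective model of a uniruled component. By Lemma \ref{lem-ruled}(a), it suffices to show that $Y(\R)$ is ruled. If $Y$ is irregular, its Albanese map is a fibration over a curve whose general fibre has genus zero. The smooth fibres with real points are isomorphic to $\Pe^1$ over $\R$, and a semialgebraic choice of parametrizations shows that $Y(\R)$ is ruled.

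Otherwise $Y$ is rational over $\C$. By \cite[Theorem 1.4]{Ko2}, each real point of a smooth projective rationally connected real variety is $c(0)$ for a real morphism $c$ from $\Pe^1$ along which the tangent bundle is ample. By ampleness, we can deform $c$, keeping $c(0)$ fixed, so that $c'(0)\ne0$. We can then place $c$ in a real one-parameter family that moves $c(0)$ transversally to $c'(0)$. This family covers a neighbourhood of the point in $Y(\R)$, and we conclude by compactness.
\end{proof}

\section{Regulous maps}\label{sec-regulous}

A map $f:\R^n\to\R^m$ is \emph{regulous} if it is continuous and agrees with a rational map on a dense Zariski open set. For $n=1$ such a map is regular. For $n=2$ the following theorem is proved in \cite{FFQU}, by means of double oriented blow-ups of points.

\begin{maintheorem}\label{teo-regulous}
For every regulous map $f:\R^n\to\R^m$ there is a surjective regular map $\phi:\R^n\to\R^n$ such that $f\circ\phi$ is regular. In particular, $f(\R^n)$ is the image of a regular map $\R^n\to\R^m$.
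\end{maintheorem}
\begin{proof}
Let $n\ge2$. By \cite{Hi}, there is a birational morphism $\pi:X\to\Pe^n$, with $X$ smooth and projective, such that $f\circ\pi$ extends to a morphism $\hat f:X\to\Pe^m$. Let $S=\pi^{-1}(\R^n)\subset X(\R)$.

The morphism $\pi$ is an isomorphism over the complement of a subvariety of codimension at least two. The real points of this complement in $\R^n$ form a connected dense set, whose preimage is dense in $S$. So $S$ is connected and, by compactness of $X(\R)$, we have $\pi(S)=\R^n$. By continuity, $\hat f=f\circ\pi$ on all of $S$.

As a connected open subset of an analytic manifold, $S$ is connected by analytic paths. Its exterior boundary lies over the hyperplane at infinity, so it is ruled by Lemma \ref{lem-ruled}(c). Theorem \ref{teo-main} gives a regular map $g:\R^n\to X(\R)$ with image $S$. Then $\phi=\pi\circ g$ is regular and surjective, and $f\circ\phi=\hat f\circ g$ is regular.
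\end{proof}

\section{Examples}\label{sec-examples}

\begin{example}
The simplest map of the kind built in \eqref{eq-dicritical} is
\[z\mapsto z/\bar z+z^2,\qquad z=x+{\rm i}t\in\R^2\setminus\{0\}.\]
Its poles are the non-real lines $x\pm{\rm i}t=0$. In polar coordinates it is $(1+r^2)e^{2{\rm i}\vartheta}$, so the blow-up of the origin has a dicritical component that is mapped onto the unit circle. The image of the punctured plane is $\{|z|>1\}$. The circle is approached but never attained.
\end{example}

\begin{example}
Let $S$ be a semialgebraic set with
\[\{x^k+y^k<1\}\subset S\subset\{x^k+y^k\le1\},\qquad k=2\text{ or }4.\]
Any two points of $S$ are joined by an arc of a parabola running through the interior. For $k=2$ the boundary is rational, so $S$ is always the image of a regular map $\R^2\to\R^2$. For $k=4$ the boundary has genus three, so $S$ is such an image exactly when it omits only finitely many boundary points.
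\end{example}

\begin{example}
Every non-empty connected open semialgebraic subset of $\R^3$ that is invariant under the rotations about an axis is the image of a regular map $\R^3\to\R^3$, since its boundary is covered by a one-parameter family of circles. By Corollary \ref{cor-three}, the same holds for each connected component of the complement of a smooth cubic surface. It fails for $\{x^4+y^4+z^4<1\}$, which is bounded by a K3 surface, although the closure of this set is such an image.
\end{example}

\begin{example}
Let $X$ be a smooth projective variety of dimension $n\geq2$, rational over $\R$. Its real locus is connected and has empty exterior boundary. So $X(\R)$ is the image of a regular map defined on $\R^n$. The same is true of the complement in $X(\R)$ of any semialgebraic subset of dimension at most $n-2$.
\end{example}

\end{document}
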